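\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\title{A short proof of the threshold for the random Maker-Breaker Rado game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $(A,b)$-game, Maker and Breaker alternately claim elements of a set of integers, and Maker tries to collect a solution of $Ax=b$ with distinct entries. For a wide class of systems, Hancock proved that Maker wins on the random set $[n]_p$ when $p>Cn^{-1/m(A)}$, with optimal resilience, and that under a divisibility condition Breaker wins when $p<cn^{-1/m(A)}$. We give a short proof of both statements. Maker plays greedily for one potential function, and Breaker maintains one submodular inequality. The proof also shows that the divisibility condition can be dropped.
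\end{abstract}

\maketitle

\begin{center}MSC2020: 91A24, 11B75, 05C57, 05B35.\end{center}

\section{Introduction}\label{secintro}

A \emph{Maker-Breaker game} is specified by a finite set $X$, the \emph{board}, and a family of subsets of $X$, the \emph{winning sets}. The two players alternately claim one free element of $X$. Maker wins if she comes to own a whole winning set, and Breaker wins if she does not. The subject goes back to Lehman~\cite{Leh} and to Erd\H{o}s and Selfridge~\cite{ES}. Many natural games are easy for Maker, and there are two standard ways to help her opponent. In a \emph{biased game} Breaker claims several elements per turn. In a game on a \emph{random board}, first studied by Stojakovi\'c and Szab\'o~\cite{SS}, each element is kept independently with probability $p$ before play begins. We write $[n]_p$ for the random board obtained in this way from $[n]:=\{1,\dots,n\}$.

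Our winning sets come from linear equations. Let $A$ be a non-zero $\ell\times k$ integer matrix and let $b\in\mathbb{Z}^\ell$. Throughout, a \emph{solution} is a vector $x$ with $Ax=b$ whose $k$ entries are distinct. It is a solution \emph{in $X$} if all its entries belong to $X$, and $X$ is \emph{solution-free} if there is no solution in $X$. In the \emph{$(A,b)$-game on $X$}, Maker wins if she claims all the entries of some solution. These \emph{Rado games} were introduced by Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS}. They include Beck's van der Waerden game~\cite{Beck}, where the winning sets are the $k$-term arithmetic progressions.

The pair $(A,b)$ is \emph{irredundant} if it has a solution in $\mathbb{N}$, and $A$ is irredundant if $(A,0)$ is. We also need the following condition, which is phrased in~\cite{Han} in terms of Gaussian elimination.
\begin{itemize}
\item[$(*)$] No vector in the row space of $A$ has exactly two non-zero entries.
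\end{itemize}
For $W\subseteq[k]$, let $A_{\overline W}$ consist of the columns of $A$ with indices outside $W$. Following R\"odl and Ruci\'nski~\cite{RR}, put
$$m(A):=\max_{W\subseteq[k],\ |W|\geq2}\ \frac{|W|-1}{|W|-1+\rank(A_{\overline W})-\rank(A)}.$$
When $A$ and $(A,b)$ are irredundant and $(*)$ holds, the biased game on $[n]$ has threshold bias $\Theta(n^{1/m(A)})$~\cite{KRSS}. The random board was treated by Hancock~\cite{Han}. Let $\mu(n,A,b)$ be the maximum size of a solution-free subset of $[n]$, and let w.h.p.\ mean with probability tending to $1$ as $n\to\infty$. We prove the following.

\begin{thm}\label{main}
Let $A$ be a non-zero integer matrix satisfying $(*)$, and suppose that $A$ and $(A,b)$ are irredundant. Then the following hold, whichever player starts.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $C>0$ such that if $p>Cn^{-1/m(A)}$, then w.h.p.\ Maker wins the $(A,b)$-game on $[n]_p\setminus R$ for every $R\subseteq[n]_p$ with $|R|\leq(1-\frac{\mu(n,A,b)}{n}-\eps)np$.
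\item[(ii)] There is $c>0$ such that if $p<cn^{-1/m(A)}$, then w.h.p.\ Breaker wins the $(A,b)$-game on $[n]_p$.
\end{itemize}
\end{thm}

This is the main result of Hancock~\cite[Theorem~3]{Han}, with one hypothesis removed. He proves (ii) when a certain strictly balanced matrix $B(A)$, of full rank $\ell'$ and with $k'$ columns, satisfies $\ell'\mid k'-1$, and he suggests that this should be unnecessary. Since $m(A)=(k'-1)/(k'-1-\ell')$, his hypothesis forces $m(A)\leq2$. In particular it excludes arithmetic progressions of length at least four.

\begin{cor}\label{corthr}
Under the assumptions of Theorem~\ref{main}, the $(A,b)$-game on $[n]_p$ has threshold probability $\Theta(n^{-1/m(A)})$. For the van der Waerden game with $k\geq3$, the threshold is $\Theta(n^{-1/(k-1)})$.
\end{cor}

The proof of (i) in~\cite{Han} follows Nenadov, Steger and Stojakovi\'c~\cite{NSS}. It applies a container theorem for linear systems~\cite{HST}, derived from~\cite{BMS,ST}, and then the Erd\H{o}s--Selfridge criterion in an auxiliary game. We need neither. Maker simply claims an element which substantially lowers the probability that her set, together with a random set, is solution-free. This potential comes from the hard-core container lemma of Campos and Samotij~\cite[Theorem~B]{CS}; in their language, Maker builds a fingerprint. We prove the one property of it that we need by a coupling and the Cauchy--Schwarz inequality. The concluding union bound is the usual one over fingerprints, as in~\cite{NSS,Han}.

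Most of~\cite{Han} is devoted to (ii). There, a long case analysis classifies the components of the solution hypergraph which avoid eight kinds of `bicycle', and Breaker is given a strategy for each outcome. We replace the classification and all these strategies by Lemma~\ref{det}, a one-paragraph statement about submodular functions. For matroid rank functions its basic form follows from the theorems of Lehman~\cite{Leh} and Edmonds~\cite{Edm}, and the corresponding arboricity argument was used for graph games in~\cite{NSS}. The rank inequality to which we apply it, Lemma~\ref{problem}, was recently proved for $b=0$ by Lou, Wang, Wu and Yan~\cite[Theorem~2.1]{LWWY}, in work on canonical colourings. We give a full proof for all $b$. It uses the same ingredients as theirs, shortened by passing to a minimal counterexample.

Apart from textbook facts, the only result we quote is the arithmetic removal lemma. This is a statement about dense sets, on which the proof in~\cite{Han} also relies. Maker's win is proved in Section~\ref{secmaker} and Breaker's in Section~\ref{secbreaker}. Section~\ref{secrem} contains a remark on biased games and the proof of Corollary~\ref{corthr}.

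\medskip
{\bf Notation.} Fix $A$ and $b$ as in Theorem~\ref{main}, and write $m:=m(A)$ and $\mu:=\mu(n,A,b)$. We always take $n$ to be sufficiently large. For $W\subseteq[k]$ put $x_W:=(x_i)_{i\in W}$ and
$$d(W):=\dim\{y_W: y\in\mathbb{Q}^k,\ Ay=0\},\qquad d:=d([k])=k-\rank(A).$$
Rank--nullity gives $d(W)=|W|+\rank(A_{\overline W})-\rank(A)$, so
\begin{equation}\label{mdef}
m=\max_{|W|\geq2}\frac{|W|-1}{d(W)-1}.
\end{equation}
We have $d(W)<|W|$ exactly when the row space of $A$ contains a non-zero vector supported on $W$. Irredundancy of $A$ and $(*)$ therefore give $d(W)=|W|$ whenever $|W|\leq2$. Hence $2\leq d<k$ and $m>1$.

An $a$-dimensional affine subspace of $\mathbb{Q}^t$ contains at most $n^a$ points of $[n]^t$, because some $a$ coordinates determine the others. In particular,
\begin{equation}\label{ext}
\text{at most $n^{d-d(W)}$ vectors $x\in[n]^k$ with $Ax=b$ have a prescribed value of $x_W$.}
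\end{equation}

\section{Proof of Maker's win in Theorem~\ref{main}}\label{secmaker}

We begin with the two results that we quote. The first is the removal lemma of Kr\'al', Serra and Vena~\cite{KSV} and of Shapira~\cite{Sha}.

\begin{thm}[\cite{KSV,Sha}]\label{removal}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for large $n$. If $D\subseteq[n]$ and at most $\gamma n^d$ vectors $x\in D^k$ satisfy $Ax=b$, then all of these vectors can be destroyed by deleting at most $\eps n$ elements of $D$.
\end{thm}

In~\cite{KSV} this is stated over finite fields. The form above follows by discarding redundant equations and reducing modulo a prime of order $n$, large enough that no further $x\in[n]^k$ satisfies the system. The second result is the Chernoff bound.

\begin{prop}\label{chernoff}
If $Y$ is binomial with $\ex[Y]\leq\lambda$, and $t,\lambda>0$, then $\prob[Y\leq\ex[Y]-t]\leq e^{-t^2/(2\lambda)}$.
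\end{prop}

Put $q:=n^{-1/m}$. For $S\subseteq[n]$ and a constant $\delta\in(0,1)$, define
$$\phi(S):=\prob\big[S\cup[n]_q\text{ is solution-free}\big],\qquad T(S):=\big\{v\in[n]:\phi(S\cup\{v\})\leq(1-\delta)\phi(S)\big\}.$$
If $S$ is solution-free, then
\begin{equation}\label{philow}
\phi(S)\geq(1-q)^n\geq e^{-2qn},
\end{equation}
and in particular $T(S)$ is disjoint from $S$. When Maker owns $S$, she will claim an element of $T(S)$. The next lemma says that there are many such elements.

\begin{lemma}\label{many}
For every $\eps>0$ there is $\delta\in(0,1)$ such that $|T(S)|\geq n-\mu-\eps n$ for all large $n$ and all solution-free $S\subseteq[n]$.
\end{lemma}

\begin{proof}
Let $D:=[n]\setminus T(S)$ and let $N$ be the number of solutions in $D$. Let $Q:=[n]_q$, and let $J$ have the distribution of $Q$ conditioned on $S\cup Q$ being solution-free.

The possible values of $J$ form a family closed under taking subsets. So, given any value of $J\cap[v-1]$, the probability that $v\in J$ is at most $q$: match each outcome containing $v$ with the outcome obtained by deleting $v$, which is $(1-q)/q$ times as likely. Generating both sets one element at a time, we can therefore couple them so that $J\subseteq Q$. Since $\prob[v\in J]=q\,\phi(S\cup\{v\})/\phi(S)$, we obtain
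\begin{equation}\label{lost}
\prob[v\in Q\setminus J]\leq\delta q\qquad\text{for all }v\in D.
\end{equation}

Let $Z_v$ count the solutions in $Q$ which have $v$ as an entry. By (\ref{ext}), at most $kn^{d-1}$ solutions $x$ in $[n]$ have $v$ as an entry. Given $x$ and a non-empty $W\subseteq[k]$, at most $k^kn^{d-d(W)}$ solutions $y$ in $[n]$ use an entry of $x$ in exactly the positions $W$. Also $n^{d(W)-1}q^{|W|-1}\geq1$ by (\ref{mdef}). Hence, with $K:=k(2k)^k$,
\begin{equation}\label{second}
\ex[Z_v^2]\leq kn^{d-1}\sum_{\emptyset\neq W\subseteq[k]}k^kn^{d-d(W)}q^{2k-|W|}\leq Kn^{2d-2}q^{2k-1}.
\end{equation}
As $J$ is solution-free, every solution in $D\cap Q$ has an entry in $Q\setminus J$. By the Cauchy--Schwarz inequality, (\ref{lost}) and (\ref{second}),
$$Nq^k\leq\sum_{v\in D}\ex\big[\mathbf{1}_{\{v\in Q\setminus J\}}Z_v\big]\leq n\sqrt{\delta q\cdot Kn^{2d-2}q^{2k-1}}=\sqrt{K\delta}\,n^dq^k.$$
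Take $\gamma$ from Theorem~\ref{removal} and choose $\delta$ with $\sqrt{K\delta}\leq\gamma/2$, so that $N\leq\gamma n^d/2$. By (\ref{ext}) with $|W|=2$, at most $k^2n^{d-1}$ vectors $x\in[n]^k$ with $Ax=b$ have a repeated entry. Thus Theorem~\ref{removal} applies to $D$, and gives $|D|\leq\mu+\eps n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We may assume that $\eps\leq1$. Apply Lemma~\ref{many} with $\eps/4$ to obtain $\delta$, and put $s:=2qn/\delta$ and $\theta:=\eps^2/100$. If $p>Cq$ then $s<2np/(C\delta)$, and $np\to\infty$ because $m>1$. So we can choose $C$ large enough that
$$\theta^{-s}\leq e^{\theta np}\qquad\text{and}\qquad s+1<\eps np/2.$$

\begin{claim}\label{union}
W.h.p., every solution-free $S\subseteq[n]_p$ with $|S|\leq s$ satisfies $|T(S)\cap[n]_p|\geq(1-\frac{\mu}{n}-\frac{\eps}{2})np$.
\end{claim}

Suppose that $[n]_p$ has this property, and let $R$ be any set as in the theorem. As long as Maker's set $M$ is solution-free, she claims a free element of $T(M)$. This keeps $\phi(M)\leq e^{-\delta|M|}$, so by (\ref{philow}) we have $|M|\leq s$ for as long as $M$ is solution-free. During this time Breaker owns at most $s+1$ elements. The set $T(M)$ is disjoint from $M$, and by the claim it contains at least $\eps np/2>s+1$ elements of $[n]_p\setminus R$. So Maker always has a move of the required kind, and she completes a solution within $s+1$ moves.

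\begin{proof}[Proof of Claim~\ref{union}]
Fix a solution-free $S\subseteq[n]$. By Lemma~\ref{many} and Proposition~\ref{chernoff}, the required inequality fails with probability at most $e^{-\eps^2np/32}$. This failure is independent of the event $S\subseteq[n]_p$, since $T(S)\cap S=\emptyset$. Moreover
$$\sum_{|S|\leq s}p^{|S|}\leq\theta^{-s}\sum_{S\subseteq[n]}(\theta p)^{|S|}=\theta^{-s}(1+\theta p)^n\leq e^{2\theta np}.$$
The total probability of failure is therefore at most $e^{2\theta np-\eps^2np/32}\leq e^{-\eps^2np/100}=o(1)$.
\end{proof}
This completes the proof of Theorem~\ref{main}(i).
\end{proof}

\section{Proof of Breaker's win in Theorem~\ref{main}}\label{secbreaker}

As in~\cite{RR,Han}, the argument has three parts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} {\bf A reduction.} We pass to a strictly balanced system.
\item\label{B2} {\bf A deterministic lemma.} If a submodular function bounds the size of every subset of the board, then Breaker can halve this bound for Maker's elements.
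\item\label{B3} {\bf A probabilistic lemma.} W.h.p.\ the linear relations given by the solutions in $[n]_p$ supply such a function.
\end{enumerate}

\medskip
{\bf \ref{B1} A reduction.}
This step is standard~\cite{RR,KRSS}. Among the sets attaining the maximum in (\ref{mdef}), let $W_0$ be minimal under inclusion. Let $B$ be an integer matrix with kernel $\{y_{W_0}:Ay=0\}$, and put $b':=Bz_{W_0}$ for some solution $z$. If $Ax=b$ then $A(x-z)=0$, so $Bx_{W_0}=b'$. It is therefore enough for Breaker to win the $(B,b')$-game.

The numbers $d(W)$ for $W\subseteq W_0$ are the same for $B$ as for $A$. So, replacing $(A,b)$ by $(B,b')$, we may assume for the rest of this section that $m=(k-1)/(d-1)$ and that
\begin{equation}\label{balanced}
\Delta(W):=(k-1)(d(W)-1)-(d-1)(|W|-1)\ \geq\ \begin{cases}1&\text{if }2\leq|W|<k;\\ 0&\text{if }|W|\in\{1,k\}.\end{cases}
\end{equation}
The value of $m$ has not changed, and we still have $2\leq d<k$.

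\medskip
{\bf \ref{B2} A deterministic lemma.}
A function $g$ on the subsets of $X$ is \emph{submodular} if $g(S\cup S')+g(S\cap S')\leq g(S)+g(S')$ for all $S,S'\subseteq X$. The set $M_0$ below will be empty in all but one application.

\begin{lemma}\label{det}
Let $g$ be an integer-valued submodular function on the subsets of a finite board $X$. Suppose that Maker is given a set $M_0\subseteq X$ before play begins, and that
$$|S|+|S\cap M_0|\leq2g(S)\qquad\text{for all non-empty }S\subseteq X.$$
Then Breaker can ensure that $|S|\leq g(S)$ for every non-empty set $S$ of Maker's elements, even if Maker is allowed to pass.
\end{lemma}

\begin{proof}
Let $M$ denote Maker's current set and put $f(S):=2g(S)-|S|-|S\cap M|$, which is submodular. Call a non-empty set \emph{live} if Breaker owns none of its elements. It suffices for Breaker to maintain $f\geq0$ on all live sets. This holds at the start, and his own moves cannot spoil it. Suppose that Maker is about to claim $v$, which will lower $f$ by one on the sets containing $v$. Call a live set $S$ \emph{tight} if $v\in S$ and $f(S)=0$. If no set is tight, Breaker replies arbitrarily. If $S$ and $S'$ are tight, then
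$$0\leq f(S\cap S')\leq f(S)+f(S')-f(S\cup S')\leq0,$$
so $S\cap S'$ is tight. Hence the intersection $S_0$ of all tight sets is tight. Its number of free elements is $|S_0|-|S_0\cap M|=2g(S_0)-2|S_0\cap M|$, which is even, so $S_0$ has a free element $w\neq v$. Breaker replies with $w$, after which none of the tight sets is live.
\end{proof}

\medskip
{\bf \ref{B3} A probabilistic lemma.}
Write $V(x)$ for the set of entries of a solution $x$. For a family $F$ of solutions in $[n]$, put $V(F):=\bigcup_{x\in F}V(x)$ and
$$\Lambda_F:=\big\{h:[n]\to\mathbb{Q}\ :\ A\,(h(x_1),\dots,h(x_k))^{\mathsf T}=0\text{ for all }x\in F\big\}.$$
For $S\subseteq[n]$, let $\rho_F(S)$ be the dimension of the space of restrictions $\{h|_S:h\in\Lambda_F\}$. Equivalently, $\rho_F(S)$ is the rank of the linear functionals $h\mapsto h(v)$, $v\in S$, on $\Lambda_F$. Thus $\rho_F$ is submodular, and $\rho_F(V(x))\leq d$ for all $x\in F$. Call $F$ \emph{sparse} if $|S|\leq m\rho_F(S)$ for all $S\subseteq[n]$.

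\begin{lemma}\label{problem}
There is $c>0$ such that if $p<cn^{-1/m}$, then w.h.p.\ the family of all solutions in $[n]_p$ is sparse.
\end{lemma}

\begin{proof}
Define the integer $\xi_F(S):=(d-1)|S|-(k-1)\rho_F(S)$, so that $F$ is sparse exactly when $\xi_F\leq0$ everywhere. Suppose that $x\in F$ and that $W:=\{i:x_i\in S\}$ is non-empty. Adding $V(x)$ to $S$ increases $|S|$ by $k-|W|$. It increases $\rho_F(S)$ by at most $d-d(W)$, the dimension of $\{y:Ay=0,\ y_W=0\}$. Hence
\begin{equation}\label{grow}
\xi_F(S\cup V(x))-\xi_F(S)\geq(d-1)(k-|W|)-(k-1)(d-d(W))=\Delta(W)\geq0.
\end{equation}

Let $F$ be a non-sparse family which is minimal under inclusion, and put $V:=V(F)$. We first describe $F$, and then show that w.h.p.\ no such family occurs in $[n]_p$.

Take $S$ with $\xi_F(S)>0$. Each element of $S\setminus V$ contributes $d-k<0$ to $\xi_F(S)$, so we may assume that $\emptyset\neq S\subseteq V$. If $F$ split into non-empty families $F',F''$ with $V(F')\cap V(F'')=\emptyset$, we would have $\xi_F(S)=\xi_{F'}(S\cap V(F'))+\xi_{F''}(S\cap V(F''))\leq0$ by minimality. So $F$ is connected. We can therefore enlarge $S$ to $V$ by repeatedly adding a solution which meets it, and (\ref{grow}) gives
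\begin{equation}\label{dense}
\xi_F(V)\geq1.
\end{equation}

Order $F$ as $x^1,\dots,x^u$ so that each solution after the first meets an earlier one. Put $F_i:=\{x^1,\dots,x^i\}$, $V_i:=V(F_i)$ and $\xi_i:=\xi_{F_i}(V_i)$, so that $\xi_1=d-k$. For $i\geq2$, let $W_i\neq\emptyset$ be the set of positions in which $x^i$ has an entry from $V_{i-1}$. Since $\rho_{F_i}\leq\rho_{F_{i-1}}$, applying (\ref{grow}) to $F_i$ gives $\xi_i\geq\xi_{i-1}+\Delta(W_i)$.

In fact $\xi_i>\xi_{i-1}$ whenever $|W_i|\geq2$. For $|W_i|<k$ this follows from (\ref{balanced}). For $|W_i|=k$ we have $V_i=V_{i-1}$, so equality would mean that $\Lambda_{F_i}=\Lambda_{F_{i-1}}$. We could then delete $x^i$ from $F$ without changing $\Lambda_F$, contrary to minimality. Minimality also gives $\xi_{u-1}\leq0$. Consequently at most $k-d+1\leq k-1$ indices $i$ have $|W_i|\geq2$. Every other solution brings new entries, and $x^1$ brings $k$ of them, so $u\leq N:=|V|$.

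Now form the bipartite graph on $F\cup V$ which joins each $x\in F$ to $x_t$ by an edge labelled $t$, for each $t\in[k]$. Its isomorphism class, with the labels and the two sides retained, is the \emph{type} of $F$. Keeping just one edge from $x^i$ to $V_{i-1}$ for each $i\geq2$, we see that this graph is a tree, rooted at $x^1$, together with at most $k^2$ further edges. It has at most $2N$ vertices and at most $kN$ edges. There are at most $4^{2N}$ unlabelled rooted trees with at most $2N$ vertices, so the number of possible types with $|V|=N$ is at most
$$4^{2N}\cdot(2N)^{2k^2}\cdot k^{kN}\leq K^N,$$
for some $K=K(k)$.

Fix $F$. Any family of the same type is the image of $F$ under an injection $V\to[n]$ which sends each $x\in F$ to a solution. These injections lie in a translate of $\{h|_V:h\in\Lambda_F\}$, so there are at most $n^{\rho_F(V)}$ of them. By (\ref{dense}), the probability that this type occurs in $[n]_p$ is at most
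$$n^{\rho_F(V)}p^N\leq c^Nn^{-\xi_F(V)/(k-1)}\leq c^Nn^{-1/(k-1)}.$$
Take $c:=1/(2K)$ and sum over all types. The probability that $[n]_p$ contains a minimal non-sparse family is at most $\sum_{N\geq1}2^{-N}n^{-1/(k-1)}=o(1)$.
\end{proof}

\medskip
{\bf Putting the parts together.}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $X:=[n]_p$, let $F$ be the family of all solutions in $X$, and write $\rho:=\rho_F$. By Lemma~\ref{problem} we may assume that
\begin{equation}\label{sparse}
|S|\leq m\rho(S)\qquad\text{for all }S\subseteq X.
\end{equation}
If $m\leq2$, apply Lemma~\ref{det} with $g:=\rho$ and $M_0:=\emptyset$. The $k$ entries of a solution have rank at most $d<k$, so Maker cannot claim them all. This already covers every system for which (ii) is proved in~\cite{Han}.

For general $m$ we only need to adjust $g$. Put $j:=\lfloor k/d\rfloor$.

{\bf Case 1: $d\nmid k$.} Here $k-1\leq(j+1)d-2\leq2j(d-1)$, where the second inequality is $(j-1)(d-2)\geq0$. So $m\leq2j$, and Lemma~\ref{det} applies with $g:=j\rho$ and $M_0:=\emptyset$. Every $x\in F$ has $g(V(x))\leq jd<k$, so Breaker wins.

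In the remaining cases $k=jd$ with $j\geq2$, and we take $g:=j\rho-1$. Then $g(V(x))\leq k-1$ for all $x\in F$. Also $m=j+\frac{j-1}{d-1}\leq2j-1$, so
\begin{equation}\label{ranktwo}
m\rho(S)\leq2j\rho(S)-2=2g(S)\qquad\text{whenever }\rho(S)\geq2.
\end{equation}
By (\ref{sparse}), no non-empty set has rank zero, so only sets of rank one need attention.

{\bf Case 2: $d\mid k$ and $d\geq3$.} Now $m<2j-1$, so a set $S$ of rank one has $|S|\leq2j-2=2g(S)$. Lemma~\ref{det} applies with $M_0:=\emptyset$, and Breaker wins.

{\bf Case 3: $d=2$ and $k$ is even.} Call $v,w\in X$ \emph{parallel} if $\rho(\{v,w\})=1$; this is an equivalence relation. No $x\in F$ has parallel entries in two different positions. Indeed, $d(W)=d$ for every pair $W$, so the values of $h\in\Lambda_F$ at any two entries of $x$ determine its values at all of them. Two parallel entries would thus give $\rho(V(x))=1$, contradicting (\ref{sparse}) as $k>m$.

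Let $X'$ contain one representative of each parallel class, and let $M_0\subseteq X'$ consist of the representatives of the classes with more than one element. For non-empty $S\subseteq X'$, the union of the classes represented in $S$ has rank $\rho(S)$ and at least $|S|+|S\cap M_0|$ elements. If $\rho(S)\geq2$, then (\ref{sparse}) and (\ref{ranktwo}) give $|S|+|S\cap M_0|\leq2g(S)$. If $\rho(S)=1$, then $|S|=1$ and $|S|+|S\cap M_0|\leq2\leq2g(S)$.

Breaker follows Lemma~\ref{det} on $X'$, treating any move of Maker outside $X'\setminus M_0$ as a pass. Suppose that Maker claimed a solution. The representatives of its entries would be $k$ distinct elements which she owns in the game on $X'$. They have rank at most $2$, so $g$ is at most $k-1$ on them, a contradiction.
\end{proof}

\section{Concluding remarks and Proof of Corollary~\ref{corthr}}\label{secrem}

\subsection{Biased games}
The proof of Theorem~\ref{main}(i) uses nothing about Breaker except that he claims fewer than $\eps np/2$ elements during his first $s+1$ turns. The same strategy therefore wins when Breaker claims up to $c'pn^{1/m(A)}$ elements per turn, for a small constant $c'=c'(A,b,\eps)>0$. Taking $p=1$ and $R=\emptyset$, which (\ref{gap}) below permits, we recover the lower bound on the threshold bias from~\cite{KRSS} with an explicit deterministic strategy.

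\subsection{Proof of Corollary~\ref{corthr}}
It suffices to check that Theorem~\ref{main}(i) can be applied with $R=\emptyset$ and some fixed $\eps>0$. By irredundancy there are $y,z\in\mathbb{N}^k$, each with distinct entries, such that $Ay=0$ and $Az=b$. All but boundedly many of the vectors $z+ty$, $t\in\mathbb{N}$, are solutions, and $\Omega(n)$ of them lie in $[n]^k$. Each integer is an entry of at most $k$ of them. A solution-free set omits an entry of each of these solutions, so
\begin{equation}\label{gap}
n-\mu(n,A,b)=\Omega(n),
\end{equation}
as required. For $k$-term arithmetic progressions we have $d(W)=2$ whenever $|W|\geq2$, so $(*)$ holds and (\ref{mdef}) gives $m(A)=k-1$. \qed

\end{document}
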